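# Arbitrarily Weak Noise Restores the Dynamical Skin Effect in Almost Every Realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong quasiperiodic potential stops a wave packet in a non-reciprocal chain from drifting to the boundary. Yang and Huang found that Ornstein–Uhlenbeck (OU) noise restores this dynamical skin effect (DSE), and explained it by a strong-noise expansion of the averaged density. We prove that the effect has no noise threshold and occurs in individual realizations. For every bounded potential and every noise strength $\sigma>0$, the packet almost surely drifts linearly in time. At weak noise its speed is at least of order $\sigma^2$, up to logarithms. On an open chain of $L$ sites it reaches the edge in a time of order $L$. In the localized quasicrystal the speed vanishes both as $\sigma\to0$ and as $\sigma\to\infty$, so it is non-monotonic. We also find the exact long-time distribution of the skin profile, which depends on neither the potential nor the noise.

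## I. INTRODUCTION

Non-reciprocal hopping pushes the eigenstates of an open chain to one end, which is the non-Hermitian skin effect [1,2]. Its counterpart in time, the DSE, is the directed motion of a wave packet toward that end [3].

Quasiperiodicity competes with this motion. In the non-reciprocal Aubry–André–Harper (AAH) model, the eigenstates localize above a critical potential strength and the drift stops [4,5].

In Hermitian chains, noise turns localization into diffusion [6,7]. Rigorous results of this kind concern the noise-averaged density [8–10]. Non-reciprocal transport is also known to survive dephasing in quantum walks [11].

Yang and Huang [12] showed numerically that OU noise revives the DSE in the localized AAH chain. They derived a master equation for the averaged, unnormalized density at lowest order in the hopping, and later applied it to self-healing [13]. That theory requires strong noise and does not control single realizations. At weaker noise, Ref. [12] reports a drift exponent slightly below one. This leaves a basic question: *does a single noisy wave packet drift at a nonzero speed, however weak the noise and however strong the localization?*

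Here we prove that it does. The main obstacle is interference. A single realization is a directed wave in a random medium [14,15], and its paths can cancel. We show that OU noise limits such cancellation to a logarithmic cost. We then use the noise-induced spreading to construct routes along which the wave decays more slowly than non-reciprocity amplifies it.

## II. MODEL AND METHODS

### A. Non-reciprocal chain with OU noise

On $\mathbb Z$, or on $\{1,\dots,L\}$ with open boundaries, we study

$$i\partial_tA_j=(J+\Delta)A_{j-1}+(J-\Delta)A_{j+1}+[V_j+\xi_j(t)]A_j .\tag{1}$$

We take $0<\Delta<J$ and choose units in which $J\pm\Delta=e^{\pm g}$. The potential is any real sequence with $|V_j|\le W$. The AAH case is $V_j=W\cos(2\pi\beta j)$ with $\beta$ irrational, and it is localized for $W>W_c=2e^g$.

The $\xi_j$ are independent stationary OU processes with covariance $(\sigma^2/2\theta)e^{-\theta|t-t'|}$. We write $\langle\cdot\rangle$ for the noise average and $\|\cdot\|_p$ for the associated $L^p$ norm. The OU process is reversible and has spectral gap $\theta$. Hence, if $f_1$ depends on the noise before time $t$ and $f_2$ on the noise after time $t+\tau$,

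$$|\mathrm{Cov}(f_1,f_2)|\le e^{-\theta\tau}\|f_1\|_2\|f_2\|_2 .\tag{2}$$

The density and mean position are normalized in each realization:

$$P_j(t)=\frac{|A_j(t)|^2}{\sum_k|A_k(t)|^2},\qquad X(t)=\sum_jjP_j(t).$$

### B. Imaginary gauge and path expansion

The Hatano–Nelson substitution $A_j=e^{gj}\phi_j$ [1] gives $i\partial_t\phi=(K+V+\xi)\phi$, where $K$ is the adjacency matrix. Let $U(t,s)$ be the unitary propagator, and normalize $\|\phi\|=1$.

Put $Z_g=\sum_je^{2gj}|\phi_j|^2$. Then $X=\frac12\partial_g\ln Z_g$, the function $\ln Z_g$ is convex in $g$, and $Z_0=1$. For $g'>g$ it follows that

$$\frac{\ln Z_g}{2g}\le X\le\frac{\ln Z_{g'}-\ln Z_g}{2(g'-g)} .\tag{3}$$

Equation (1) also gives $|\partial_t\ln Z_g|\le4\sinh g$.

Now expand $U$ in the hopping, so that the potential contributes only a phase to each path. Write $\tau=t-s$, $d=|k-l|$ and $w_\tau(d)=\tau^d/d!$. Counting paths gives, for any potential and any $\kappa\ge0$,

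$$|U_{kl}(t,s)|\le(e^{\tau K})_{kl}\le\min\{e^{\tau^2}w_\tau(d),\ e^{2\tau\cosh\kappa-\kappa d}\}.\tag{4}$$

If $|V_j+\xi_j|\le B$ on the sites from $k$ to $l$ during $[s,t]$, separating the shortest path gives

$$|U_{kl}(t,s)-(-i)^dw_\tau(d)|\le(B\tau+e^{\tau^2}-1)\,w_\tau(d).\tag{5}$$

The path with no hops has modulus one, so $|U_{kk}|\ge2-e^{\tau^2}\ge\frac12$ for $\tau\le\frac12$, whatever the potential.

## III. NOISE OF ANY STRENGTH RESTORES THE DSE

### A. Drift and boundary accumulation

**Theorem 1.** Fix $g,\theta,\sigma_0>0$ and $W<\infty$. For $0<\sigma\le\sigma_0$ put

$$v_\sigma=\frac{\sigma^2}{\ln^{48}(2+1/\sigma)},\qquad v_{\max}=\frac{2(\sinh g+\sinh2g)}{g}.$$

**(a)** There is $c>0$ such that on $\mathbb Z$, for every finitely supported initial state, almost surely

$$c\,v_\sigma\le\liminf_{t\to\infty}\frac{X(t)}t\le\limsup_{t\to\infty}\frac{X(t)}t\le v_{\max}.$$

**(b)** For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ such that on the open chain, for every initial state, every $t\ge L/(c_\epsilon v_\sigma)$ and every $p\ge1$,

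$$\Pr\Big(\sum_{j\le(1-\epsilon)L}P_j(t)>e^{-g\epsilon L}\Big)\le C_pL^{-p}.$$

No constant depends on $V$, $L$, $t$ or the initial state, and $c,c_\epsilon$ do not depend on $\sigma$.

Since $\sigma_0$ is arbitrary, every noise strength is covered. In particular, the sublinear drift seen in Ref. [12] at $W=10$, $\sigma=2$ cannot persist at long times.

Reference [12] defines $\tau_{\rm relax}$ as the time for a packet started at the central site to reach $X=0.8L$. For such a start, Eq. (3) gives $X(t)\le X(0)+v_{\max}t$. Together with (b) at $\epsilon=0.1$, this shows that $\tau_{\rm relax}$ lies between two constant multiples of $L$, with probability $1-O(L^{-p})$.

### B. Dependence on the noise strength

Let $\bar v(\sigma)$ be the least almost-sure upper bound on $\limsup X(t)/t$ in Theorem 1(a).

**Theorem 2.** For every bounded potential, $\bar v(\sigma)\to0$ as $\sigma\to\infty$. For the AAH potential with $W>W_c$, also $\bar v(\sigma)\to0$ as $\sigma\to0$.

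By Theorem 1 the speed is positive in between. It is therefore non-monotonic throughout the localized phase, as Ref. [12] inferred from its approximate hopping rate. The proof is in Sec. S3 of the Supplementary Material (SM).

### C. Exact long-time profile

**Theorem 3.** Let $q=(J-\Delta)/(J+\Delta)$, and let $E_1,\dots,E_L$ be independent unit exponential variables. On the open chain, for every potential, initial state and $\sigma,\theta>0$,

$$\big(P_j(t)\big)_j\ \longrightarrow\ \Big(\frac{q^{L-j}E_j}{\sum_kq^{L-k}E_k}\Big)_j$$

in distribution as $t\to\infty$. The mean distance from the edge converges to

$$\lim_{t\to\infty}\langle L-X(t)\rangle=\sum_{k=1}^{L-1}\left[\frac{kq^k\ln(1/q)}{(1-q^k)^2}-\frac{q^k}{1-q^k}\right].\tag{6}$$

The averaged unnormalized density is proportional to $q^{L-j}$, which places the packet at distance $q/(1-q)$ for large $L$. Normalizing each realization changes this value. For the ratio $J/\Delta=3$ of Ref. [12], Eq. (6) gives about $1.20$ sites instead of $1$. The proof is in SM Sec. S4.

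## IV. NON-PERTURBATIVE ANALYSIS

In Secs. IV A–C, S1 and S2, constants depend only on $W,\theta,\sigma_0$ and any indicated moment order. They are uniform over chains and potentials.

### A. Limiting destructive interference

The first lemma says that the full amplitude is rarely much smaller than the amplitude of one chosen route.

**Lemma 1.** There is $N_0\ge3$ with the following property. Let $N\ge N_1:=\max(N_0,1/\sigma)$, $r\le s\le t$, $t-r\ge\frac12$ and $|y-y'|\le1$. Let $\phi(u)=U(u,r)\phi^0$ for a deterministic unit vector $\phi^0$, and put $M=|U_{zy'}(t,s)\phi_y(s)|$. Then

$$\Pr\big(M\ge e^{-N},\ |\phi_z(t)|\le N^{-32}M\big)\le1/N .$$

The proof is in SM Sec. S1. Define the *cost* of propagation and its mean by

$$G_{zx}(t,s)=-\ln|U_{zx}(t,s)|\ge0,\qquad \ell_t(x,z)=\langle G_{zx}(t,0)\rangle .$$

The transpose of $U$ is the propagator for the time-reversed noise, so $\ell_t(x,z)=\ell_t(z,x)$.

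Let $S=G_{zy'}(t,s)+G_{yx}(s,r)$, and call $\mathcal E=(G_{zx}(t,r)-S)_+$ the *excess* of joining these two legs. Lemma 1 and Markov's inequality give

$$\Pr(\mathcal E\ge32\ln N)\le\frac{1+\langle S\rangle}N\quad(N\ge N_1),\qquad\|\mathcal E\|_p\le C_p\ln(N_1+\langle S\rangle).\tag{7}$$

By a union bound, the largest of $n$ excesses, each with $\langle S\rangle\le n$, has mean at most $C\ln(N_1+n)$.

Start from $G_{xx}(\tau,0)\le\ln2$ for $\tau\le\frac12$. Extend the time in steps of at most $\frac12$, then move the endpoint one site at a time, using (7) with $s=t$. With $t\ge1$ and $D=t+|z-x|$, induction gives

$$\|G_{zx}(t,0)\|_p\le C_pD\ln(N_1+D),\qquad|\ell_t(x\pm1,z)-\ell_t(x,z)|\le C\ln(N_1+D).\tag{8}$$

### B. Spreading within a realization

Let $U^\Lambda$ be the propagator of an interval $\Lambda$ cut out of the chain and driven by the same noise.

**Lemma 2.** Let $n\ge1$ be an integer, $T=n^3/\sigma^2$ and $|\Lambda|\ge n^2$. There is a deterministic $T_0\in[T,2T]$ such that

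$$\frac1{|\Lambda|}\sum_{x,y\in\Lambda}\big\langle|U^\Lambda_{yx}(T_0,0)|^4\big\rangle\le\frac Cn .$$

The proof is in SM Sec. S2. The fourth power matters here, because averaged diffusion alone would allow a narrow packet with a randomly moving center.

### C. Slow propagation has a small cost per site

**Proposition.** There is $m_0$ such that the following holds for every integer $m\ge m_0\ln^2(2+1/\sigma)$, with $v=\sigma^2/(32m^{24})$. If $t$ and the chain length are large enough, depending on $m$ and $\sigma$, then

$$\ell_t(x,z)\le29\,vt/m\qquad\text{whenever }|x-z|\le vt.\tag{9}$$

*Proof.* Set

$$T=m^{27}/\sigma^2,\qquad R=\lceil T^5\rceil,\qquad R'=\lceil T^4\rceil,\qquad t_*=4RT/m^3 .$$

Taking $m_0$ large ensures that $T\ge N_1$ and that $C\ln^2T\le m$ for every constant $C$ below.

Fix an interval $\Lambda$ of $R$ sites and a target $z\in\Lambda$. Let $T_0$ be given by Lemma 2 with $n=m^9$. Put $T_1=T_0+1+14\theta^{-1}\ln T\le3T$ and $f_t(x)=\ell_t(x,z)$. In Steps 1–3 all durations are at most $T^6$. By (8), the costs then have $L^2$ norm at most $T^7$, and $f_t$ has Lipschitz constant $b=C\ln T$.

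*Step 1: choose the better of two samples.* Let $I\subseteq\Lambda$ be an interval with $|I|\ge R'$. Take $x$ uniform in $I$. Given $x$ and the noise, draw $Y_1,Y_2$ independently with probabilities $|U^I_{yx}(T_0,0)|^2$. By unitarity, each $Y_i$ is uniform in $I$. Let $\mathbb E$ denote the average over $x$, the noise and the samples. We claim that, for $t\ge1$,

$$\operatorname{avg}_If_{t+T_1}\le\operatorname{avg}_If_t-\tfrac12\mathbb E|f_t(Y_1)-f_t(Y_2)|+m.\tag{10}$$

Let $Y$ be the sample with the smaller value of $f_t$. Its conditional law $\pi_y$ depends only on $x$ and the noise in $[0,T_0]$, and $\pi_y\le2|U^I_{yx}|^2$. Follow the route

$$(x,0)\to(Y,T_0)\to(Y,T_1)\to(z,T_1+t).$$

By (7), the two excesses, maximized over the possible values of $Y$, have mean at most $C\ln T$. We now bound the three legs.

- *First leg.* Suppose $x$ is at least $10T$ from the ends of $I$. Duhamel's formula and (4) with $\kappa=1$ give $\|(U-U^I)\delta_x\|\le4Te^{-2T}$. The mean cost is then at most $1+2\sum_{y\in I}\langle|U_{yx}|^2G_{yx}\rangle\le C\ln T$, because an entropy on $R$ sites is at most $\ln R+1$. Each of the $O(T)$ remaining sites $x$ costs at most $CT^2\ln T$, by (4) and (8). Since $|I|\ge T^4$, these sites add at most $1$ to the average.

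- *Second leg.* Cut it into $O(\ln T)$ pieces of length between $\frac14$ and $\frac12$. Each piece costs at most $\ln2$. Each excess, maximized over sites, has mean at most $C\ln T$. The total is at most $C\ln^2T$.

- *Third leg.* Apply (2) across the gap $[T_0,T_1]$. This gives
$$\sum_y\langle\pi_yG_{zy}(T_1+t,T_1)\rangle\le\sum_y\langle\pi_y\rangle f_t(y)+R\,T^{7}T^{-14}.$$

The identity $\min(a,a')=\frac12(a+a')-\frac12|a-a'|$ now yields (10).

*Step 2: an uneven cost gives a gain.* Take $I=\Lambda$ and suppose $\max_\Lambda f_t-\min_\Lambda f_t\ge R/m$. The range of $f_t$ contains at least $R/(4m^7)$ disjoint intervals of length $3m^6$. At least half of them contain the values of at most $8m^7$ sites. Call these intervals sparse.

By the Lipschitz bound, the middle third of each interval contains the values of at least $m^6/(2b)$ sites. Thus $f_t(Y_1)$ lies in the middle third of a sparse interval with probability at least $1/(16mb)$.

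By Cauchy–Schwarz and Lemma 2, both samples fall in the same sparse interval with probability at most $8m^7\cdot C/m^9\le1/(32mb)$. Hence

$$\mathbb E|f_t(Y_1)-f_t(Y_2)|\ge\frac{m^6}{32mb}\ge4m^4 .$$

In this case (10) lowers $\operatorname{avg}_\Lambda f$ by at least $m^4$.

*Step 3: iterate.* Write $t\in[t_*,2t_*]$ as $t_0+kT_1$ with $t_0\in[1,1+T_1)$. Then $R/m^3\le k\le8R/m^3$. By (8), $\operatorname{avg}_If_{t_0}\le m|I|$ for every admissible $I$ containing $z$.

First use (10) on an interval of $R'$ sites containing $z$, discarding the gain. At every stage this gives

$$\min_\Lambda f\le mR'+8R/m^2\le R/m .$$

Step 2 therefore applies whenever $\operatorname{avg}_\Lambda f\ge2R/m$. This average starts at no more than $mR$, so it falls below $2R/m$ within $R/m^3$ steps. It can rise by at most $m$ per step, so afterwards it stays below $3R/m$. Thus $\operatorname{avg}_{x\in\Lambda}\ell_t(x,z)\le3R/m$ for every $z\in\Lambda$.

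Join two such legs at a midpoint, average over the midpoint, and use the symmetry of $\ell_t$. We obtain

$$\ell_{2t}(x,z)\le6R/m+C\ln T\le7R/m\qquad(x,z\in\Lambda,\ t_*\le t\le2t_*).$$

*Step 4: double the scale.* Let $\Phi(t)=\sup_{|x-z|\le vt}\ell_t(x,z)$, and note that $v=R/(8t_*)$. For $t\in[2t_*,4t_*]$ we have $R/4\le vt\le R/2$, so Step 3 gives $\Phi(t)\le28vt/m$.

Equation (7) gives $\Phi(2t)\le2\Phi(t)+C\ln t$, where the freedom $|y-y'|\le1$ absorbs rounding. Summing over doublings increases $\Phi(t)/t$ by at most $C(\ln t_*)/t_*\le v/m$. This proves (9) for all $t\ge2t_*$. ∎

### D. From mean cost to single realizations

Constants may now depend on $m$ and $\sigma$. We first show that, on sufficiently long chains and for every $p$,

$$\Pr\big(G_{zx}(t,0)>30\,vt/m\big)\le C_pt^{-p}\qquad(|x-z|\le vt).\tag{11}$$

Cut $[0,t]$ into $n=\lfloor\sqrt t\rfloor$ slices of length $\tau=t/n$. Choose a deterministic route from $x$ to $z$ that moves at most $v\tau$ within each slice and at most one site between slices. By (9), the slice costs $G_i$ have total mean at most $29vt/m$.

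Treat even and odd slices separately, and expand the $2k$-th moment of $\sum_i(G_i-\langle G_i\rangle)$. By (2) and (8), a monomial in which some index occurs exactly once is at most $e^{-\theta\tau}t^{C_k}$. There are at most $C_kn^k$ other monomials. Therefore

$$\Big\|\sum_i(G_i-\langle G_i\rangle)\Big\|_{2k}\le C_k\sqrt n\,\tau\ln t\le C_k't^{3/4}\ln t .$$

Taking $k$ large gives $\sum_iG_i\le29.5\,vt/m$ with probability $1-O(t^{-p})$.

Now join the slices one at a time using Lemma 1 with $N=t^{p+1}$. The accumulated cost stays below $N$. Outside an event of probability $n/N$, the total excess is at most $32n\ln N=o(t)$. This proves (11).

*Proof of Theorem 1(a).* Take the least admissible $m\ge62/g$, so that $v/2\ge c\,v_\sigma$. Choose $x$ with $\phi_x(0)\ne0$ and put $z=x+\lfloor vt\rfloor$. Equation (11) and Lemma 1, with $r=s=0$ and $N=t^2$, give $|\phi_z(t)|\ge e^{-31vt/m}$ with probability $1-O(t^{-2})$. On that event,

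$$\frac{\ln Z_g(t)}{2g}\ge z-\frac{31vt}{gm}\ge x-1+\frac{vt}2 .$$

By Borel–Cantelli, this holds almost surely for all large integers $t$. Since $\ln Z_g$ is Lipschitz in time, the linear growth extends to real $t$. Equation (3) gives the lower bound on $X$, and with $g'=2g$ it gives the upper bound. ∎

*Proof of Theorem 1(b).* Take the least admissible $m\ge62/(g\epsilon)$, let $t\ge L/v$, and put $s=t-L/v$. By (11) and a union bound, $G_{Ly}(t,s)\le30L/m$ for all $y$, with probability $1-O(L^{-p})$.

Some site $y$ has $|\phi_y(s)|\ge L^{-1/2}$. Apply Lemma 1 with $N=L^{p+1}$ to all $L$ sites. For large $L$ this gives $|\phi_L(t)|\ge e^{-31L/m}$, again with probability $1-O(L^{-p})$. Hence

$$\sum_{j\le(1-\epsilon)L}P_j(t)\le\frac{e^{-2g\epsilon L}}{|\phi_L(t)|^2}\le e^{-g\epsilon L}.\qquad∎$$

## V. CONCLUSION

OU noise of any strength restores the DSE in almost every realization, for every bounded potential. Table I compares these results with the earlier theory.

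**TABLE I.** Comparison with the analytical results of Ref. [12].

| | Ref. [12] | This work |
|---|---|---|
| Noise strength | $\sigma\gg J,\Delta$ | every $\sigma>0$ |
| Object | averaged density | single realization |
| Drift | lowest order in hopping | almost surely linear |
| Weak-noise speed | outside the expansion | at least $c\,\sigma^2/\ln^{48}(2+1/\sigma)$ |
| Non-monotonic speed | from an approximate rate | proved for $W>W_c$ |
| Long-time profile | mean only | exact distribution |

The results have limits. The constants and the logarithmic exponent are not optimized and are unsuitable for fitting data. We have not shown that $X(t)/t$ converges, or that the order $\sigma^2$ is optimal in the localized phase, although it matches the Hermitian diffusion constant found in Ref. [10]. We do not treat the packet width or the regime $|\Delta|\ge J$.

## SUPPLEMENTARY MATERIAL

### S1. Proof of Lemma 1

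We isolate two Gaussian components of the noise and show that the amplitude has a nonvanishing mixed derivative in them. The final four-corner argument is a standard decoupling device [16,17].

*Selecting two sites.* Put $\delta=N^{-2}$ and $\delta'=N^{-4}$. Choose an interval $[t_-,t_+]\subseteq[r,t]$ of length $\delta$ containing $s$. Let $f=\phi(t_-)$ and $\chi_k=U_{zk}(t,t_+)$. These are unit vectors determined by the noise outside $(t_-,t_+)$. Define

$$\Gamma=\max_{k,l}|\chi_kf_l|\,w_\delta(|k-l|)\,e^{-(|k-y|+|l-y|)/N}.$$

By (4) and the binomial theorem,

$$M\le2\sum_{k,l}|\chi_kf_l|\,w_\delta(|k-y'|+|l-y|).$$

For $k,l$ within distance $N$ of $y$, the last factor is at most $(2N/\delta)\,w_\delta(|k-l|)$. These terms total at most $CN^5\Gamma$, and the rest total at most $e^{-N}/2$. So $M\ge e^{-N}$ implies $M\le N^6\Gamma$ and $\Gamma\ge e^{-2N}$. Writing $F=\phi_z(t)$, it suffices to prove

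$$\Pr\big(\Gamma\ge e^{-2N},\ |F|\le N^{-26}\Gamma\big)\le1/N .$$

Condition on the outside noise and suppose $\Gamma\ge e^{-2N}$. Fix a maximizing pair $(k,l)$, and put $d=|k-l|$ and $\Gamma_0=|\chi_kf_l|w_\delta(d)\ge\Gamma$. The lower bound on $\Gamma$ forces $d\le2N$ and $|k-y|+|l-y|\le2N^2$.

*Two Gaussian pulses.* Inside the interval, the noise consists of independent OU bridges with squared Cameron–Martin norm $\sigma^{-2}\sum_j\int(\dot\eta_j^2+\theta^2\eta_j^2)$. Take two triangular pulses of unit norm: $\eta_1$ at site $l$ on $[t_-,t_-+\delta']$, and $\eta_2$ at site $k$ on $[t_+-\delta',t_+]$. They are orthogonal. Each has height at most $1$ and area

$$\mu\ge\sigma\delta'^{3/2}/5\ge N^{-7}/5 .$$

We can therefore write $\xi=\xi^\perp+\alpha_1\eta_1+\alpha_2\eta_2$, where $\alpha_1,\alpha_2$ are independent standard normal variables, independent of $\xi^\perp$.

By Gaussian tail bounds, outside an event of unconditional probability $CN^2e^{-cN^2}$ we have $|\alpha_i|\le N/4$, and $|V_j+\xi_j^\perp|\le N/2$ for $|j-y|\le2N^2$ throughout the interval. Fix such a $\xi^\perp$. On the whole square $\mathcal Q=[-N/4,N/4]^2$, Eq. (5) then applies with $B=N$.

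*The mixed derivative.* Duhamel's formula gives

$$\partial_{\alpha_1}\partial_{\alpha_2}F=-\iint\eta_2(u')\eta_1(u)\sum_{k',l'}\chi_{k'}U_{k'k}(t_+,u')\,U_{kl}(u',u)\,U_{ll'}(u,t_-)f_{l'}\;du\,du'.$$

By (5) and $d\delta'/\delta\le2/N$, the term $(k',l')=(k,l)$ equals $(-i)^d\chi_kf_lw_\delta(d)[1+O(1/N)]$.

For any other term let $n=|k'-k|+|l'-l|\ge1$. Maximality of $(k,l)$ gives

$$|\chi_{k'}f_{l'}|\,w_\delta(d+n)\le e^{n/N}\Gamma_0 .$$

Also $w_\delta(d)/w_\delta(d+n)\le n!\,[(d+1)/\delta]^n$. By (4), the term is therefore at most

$$2\Gamma_0\big[2e^{1/N}(d+1)\delta'/\delta\big]^n\le2\Gamma_0(12/N)^n .$$

There are at most $4n$ terms for each $n$, so their sum is $O(\Gamma_0/N)$. Throughout $\mathcal Q$, the mixed derivative thus differs by at most $\frac12\mu^2\Gamma_0$ from one fixed number of modulus $\mu^2\Gamma_0$. Integrating over a rectangle in $\mathcal Q$,

$$|F(\alpha_1,\alpha_2)-F(\alpha_1',\alpha_2)-F(\alpha_1,\alpha_2')+F(\alpha_1',\alpha_2')|\ge\tfrac12\mu^2\Gamma\,|\alpha_1-\alpha_1'||\alpha_2-\alpha_2'| .$$

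*Decoupling.* Let $\Omega\subseteq\mathcal Q$ be the set where $|F|\le N^{-26}\Gamma$, and let $\alpha_1',\alpha_2'$ be independent copies of $\alpha_1,\alpha_2$. Two applications of Cauchy–Schwarz give

$$\Pr(\Omega)^4\le\Pr(\text{all four corners lie in }\Omega)\le\Pr\big(|\alpha_1-\alpha_1'||\alpha_2-\alpha_2'|\le200N^{-12}\big)\le CN^{-6}.$$

The total failure probability is at most $CN^{-3/2}+CN^2e^{-cN^2}$, which is below $1/N$ for large $N_0$. ∎

### S2. Proof of Lemma 2

We apply the augmented-space method of Refs. [8–10] to two copies of the wave function, and finish with a Nash-type estimate. Write $R=|\Lambda|$, $U=U^\Lambda(t,0)$ and $\mathbf U=U\otimes U$.

Consider square-integrable functions $F(\xi)$ whose values are matrices on $\mathbb C^\Lambda\otimes\mathbb C^\Lambda$, with the Hilbert–Schmidt norm. The maps $F\mapsto\langle\mathbf U^\dagger F(\xi(t))\mathbf U\mid\xi(0)=\xi\rangle$ form a contraction semigroup. By Itô's formula its generator is

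$$\mathcal G=-\theta\hat n+\mathcal A+\nu(\mathcal B_++\mathcal B_-),\qquad\mathcal B_+=\sum_ja_j^\dagger\mathcal N_j,\qquad\mathcal B_-=\sum_ja_j\mathcal N_j .$$

Here $\nu=\sigma/\sqrt{2\theta}$ and $\xi_j=\nu(a_j+a_j^\dagger)$, while $\hat n$ is the Hermite degree. The operators $\mathcal A$ and $\mathcal N_j$ are $i$ times the commutators with the two-copy sums of $K+V$ and of $|j\rangle\langle j|$. Both are anti-Hermitian, and $\|\mathcal A\|\le4(2+W)$. The noise term has relative bound zero with respect to $\hat n$, so $\mathcal G$ has the domain of $\hat n$.

Let $\Pi$ project onto the matrix units $|ab\rangle\langle cd|$ for which $(c,d)$ is a permutation of $(a,b)$, and let $\Pi^\perp=1-\Pi$. Each $\mathcal N_j$ multiplies such a matrix unit, for general $a,b,c,d$, by $i(\delta_{ja}+\delta_{jb}-\delta_{jc}-\delta_{jd})$. Hence

$$2\Pi^\perp\le\sum_j\mathcal N_j^\dagger\mathcal N_j\le8 .$$

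For components $F_k$ of Hermite degree $k$, it follows that

$$\|\mathcal B_+F_0\|\ge\sqrt2\,\|\Pi^\perp F_0\|,\qquad\|\mathcal B_-F_k\|\le\sqrt{8k}\,\|F_k\|.$$

Put $\lambda=1/T$ and $\mathcal D=\sum_y|yy\rangle\langle yy|$, and solve $(\lambda-\mathcal G)F=\lambda\mathcal D$. Then $\|F\|\le\|\mathcal D\|=\sqrt R$. The real part of the inner product with $F$ gives

$$\theta\sum_kk\|F_k\|^2\le\lambda R .$$

The equations in degrees one and zero are

$$(\lambda+\theta-\mathcal A)F_1=\nu\mathcal B_+F_0+\nu\mathcal B_-F_2,\qquad(\lambda-\mathcal A)F_0=\nu\mathcal B_-F_1+\lambda\mathcal D .$$

The first gives $\|\Pi^\perp F_0\|\le C\sqrt{\lambda R}/\sigma$. Applying $\Pi^\perp$ to the second, and using $\Pi^\perp\mathcal D=0$, then gives

$$\|\Pi^\perp\mathcal A\Pi F_0\|^2\le C\lambda R/\sigma^2=CR/n^3.\tag{S1}$$

The nonzero entries of $\Pi F_0$ are

$$u(a,b)=\lambda\int_0^\infty e^{-\lambda t}\sum_y\big\langle|U_{ya}|^2|U_{yb}|^2\big\rangle\,dt .$$

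They are nonnegative and satisfy $\sum_au(a,b)=1$. The entry of $\mathcal A\Pi F_0$ in row $(a+1,b)$ and column $(a,b)$ equals

$$i[u(a,b)-u(a+1,b)]\quad(a>b),\qquad i[u(b,b)-2u(b+1,b)]\quad(a=b).$$

All these entries lie in the range of $\Pi^\perp$. Let $e_b^2$ be the sum of their squared moduli at fixed $b$. By (S1), $\sum_be_b^2\le CR/n^3$.

If $b+n\in\Lambda$, some $j\in\{1,\dots,n\}$ has $u(b+j,b)\le1/n$. Telescoping gives $u(b,b)\le2/n+2\sqrt n\,e_b$. For the last $n$ sites use $u(b,b)\le1$. Then

$$\frac1R\sum_bu(b,b)\le\frac2n+\frac Cn+\frac nR\le\frac{C'}n .$$

The left side is the time average, with weight $\lambda e^{-\lambda t}$, of the quantity in Lemma 2. The interval $[T,2T]$ carries more than $1/5$ of this weight, so a suitable $T_0$ exists. ∎

### S3. Proof of Theorem 2

Fix $g'>g$ and $\tau\ge\theta^{-1}\ln3$. We use the checkerboard argument of Ref. [18]. By Nelson's theorem [19], the OU semigroup at time $\tau$ is a contraction from $L^{4/3}$ to $L^4$. By Hölder's inequality, if $f$ depends on the noise in $[0,\tau]$, the map $u\mapsto\langle f\,u(\xi(\tau))\mid\xi(0)\rangle$ has norm at most $\|f\|_2$ from $L^4$ to $L^{4/3}$.

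Alternate these two maps, and use Cauchy–Schwarz to separate even and odd slices. For nonnegative functionals $f_i$ of consecutive slices, this gives $\langle\prod_if_i\rangle\le\prod_i\|f_i\|_4$. Summing over intermediate sites, we find

$$\langle Z_{g'}(n\tau)^{1/2}\rangle\le C\rho^n,\qquad\rho=\sup_x\sum_ye^{g'(y-x)}\|U_{yx}(\tau,0)\|_4 .$$

Markov's inequality and Borel–Cantelli give $\limsup t^{-1}\ln Z_{g'}\le2\tau^{-1}\ln\rho$ almost surely. The proof of Theorem 1(a) shows that eventually $Z_g\ge1$. Equation (3) therefore yields

$$\bar v(\sigma)\le\frac{\ln\rho}{\tau(g'-g)}.\tag{S2}$$

By (4) with $\kappa=g'+1$, the sum defining $\rho$ converges uniformly in $x$ and $\sigma$.

*Strong noise.* Remove the on-site phases from $\phi$. The resulting amplitudes have time derivatives bounded by $2$. The hoppings acquire phases $e^{i\Theta(u)}$, where $\Theta$ is the integrated potential difference across the bond. With $h=|u-u'|$,

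$$\big|\langle e^{i\Theta(u)-i\Theta(u')}\rangle\big|=\exp\big[-\sigma^2\theta^{-3}(\theta h-1+e^{-\theta h})\big].$$

As $\sigma\to\infty$, the integral $\int_0^ue^{i\Theta}$ thus tends to zero in mean square, uniformly in the bond and in $u\le\tau$. Integrating by parts in the equation of motion gives $\|U_{yx}(\tau,0)\|_4\to0$ uniformly for $y\ne x$. So $\limsup\rho\le1$, and (S2) gives $\bar v\to0$.

*Weak noise.* Since $W>2e^g$, we may choose $g'<\ln(W/2)$. Let $H'$ be the noiseless Hamiltonian of Eq. (1) on $\mathbb Z$, with $g$ replaced by $g'$. We first check that its spectrum is real.

For nonreal $E$, the Green's function of $K+V$ is its diagonal entry times a product of Weyl ratios. These ratios are continuous nonvanishing functions of the quasiperiodic phase. Their mean log-modulus is $-\gamma(E)$, where $\gamma$ is the Lyapunov exponent. Herman's bound [20] states that $\gamma(E)\ge\ln(W/2)$. By unique ergodicity of the irrational rotation, the Green's function decays uniformly at some rate greater than $g'$. Its gauge transform is then a bounded inverse of $H'-E$.

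The spectral radius formula now gives $\tau^{-1}\ln\|e^{-iH'\tau}\|\to0$ as $\tau\to\infty$. At fixed $\tau$, Duhamel's formula gives

$$\big\langle\|(U(\tau,0)-e^{-i(K+V)\tau})\delta_x\|\big\rangle\le\tau\sigma/\sqrt{2\theta}.$$

Using (4) for $|y-x|>C\tau$, we obtain $\limsup_{\sigma\to0}\rho\le1+C\tau\|e^{-iH'\tau}\|$. Let $\sigma\to0$ and then $\tau\to\infty$ in (S2). ∎

### S4. Proof of Theorem 3

We show that $\phi(t)$ becomes Haar distributed, up to a phase. This is the OU analogue of a known result for chains with Brownian hopping [21].

Use the construction of Sec. S2 with $k$ copies instead of two. On a finite chain the semigroup is analytic and its generator has compact resolvent. Its long-time behavior is therefore determined by the solutions of $\mathcal GF=i\omega F$ with $\omega$ real.

For such $F$, the real part of $(F,\mathcal GF)$ forces $F=F_0$. The degree-one equation then gives $\mathcal N_jF_0=0$ for all $j$, and the degree-zero equation gives $\mathcal AF_0=i\omega F_0$. So every commutator of these operators annihilates $F_0$.

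Let $p_j=|j\rangle\langle j|$. Then

$$[p_j,[p_{j+1},K+V]]=-|j\rangle\langle j+1|-|j+1\rangle\langle j| .$$

After multiplication by $i$, these matrices and the $p_j$ generate the Lie algebra $\mathfrak u(L)$. Hence $F_0$ commutes with the $k$-th tensor power of every unitary, and $\omega=0$.

The contraction semigroup thus converges to the orthogonal projection onto these invariants, which is the Haar average. All moments of $|\phi(t)\rangle\langle\phi(t)|$ converge to their Haar values. For a Haar vector, $(|\phi_j|^2)_j$ has the law of $(E_j/\sum_kE_k)_j$. Undoing the gauge transformation gives the stated distribution.

For the mean, let $S=\sum_jq^{L-j}E_j$, so that the limit in (6) is $q\,\partial_q\langle\ln S\rangle$. The required Mellin transform is a finite version of a formula in Ref. [22].

The density of $S$ is a linear combination of exponential densities with means $1,q,\dots,q^{L-1}$. So $\langle S^a\rangle/\Gamma(1+a)$, with $\Gamma$ now the gamma function, is a polynomial in $q^a$. At positive integers $a$ it is the complete homogeneous symmetric polynomial of degree $a$ in these means. The $q$-binomial theorem gives, first for integers and hence for all $a>-1$,

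$$\langle S^a\rangle=\Gamma(1+a)\prod_{k=1}^{L-1}\frac{1-q^{a+k}}{1-q^k}.$$

Differentiating at $a=0$,

$$\langle\ln S\rangle=\Gamma'(1)+\ln(1/q)\sum_{k=1}^{L-1}\frac{q^k}{1-q^k}.$$

Applying $q\,\partial_q$ gives Eq. (6). ∎

## REFERENCES

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[2] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[3] H. Li and S. Wan, Phys. Rev. B **106**, L241112 (2022).

[4] H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys. Rev. B **100**, 054301 (2019).

[5] S. Longhi, Phys. Rev. B **103**, 054203 (2021).

[6] A. Amir, Y. Lahini, and H. B. Perets, Phys. Rev. E **79**, 050105 (2009).

[7] S. Gopalakrishnan, K. R. Islam, and M. Knap, Phys. Rev. Lett. **119**, 046601 (2017).

[8] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985).

[9] Y. Kang and J. Schenker, J. Stat. Phys. **134**, 1005 (2009).

[10] J. Schenker, *Diffusion in the mean for an ergodic Schrödinger equation perturbed by a fluctuating potential*, arXiv:1406.4932.

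[11] S. Longhi, Light Sci. Appl. **13**, 95 (2024); K. Wang, L. Xiao, S. Longhi, and P. Xue, arXiv:2604.12739.

[12] W. Yang and H. Huang, *Noise-Induced Resurrection of Dynamical Skin Effects in Quasiperiodic Non-Hermitian Systems*, arXiv:2604.11455.

[13] W. Yang and H. Huang, *Noise-Enhanced Self-Healing Dynamics in Non-Hermitian Systems*, arXiv:2604.12347.

[14] E. Medina, M. Kardar, Y. Shapir, and X. R. Wang, Phys. Rev. Lett. **62**, 941 (1989).

[15] E. McCulloch, *KPZ Superdiffusion of Local Correlators in Diffusive Random Quantum Circuits*, arXiv:2608.06459.

[16] A. Carbery, M. Christ, and J. Wright, J. Am. Math. Soc. **12**, 981 (1999).

[17] K. P. Costello, T. Tao, and V. Vu, Duke Math. J. **135**, 395 (2006).

[18] F. Guerra, L. Rosen, and B. Simon, Ann. Math. **101**, 111 (1975).

[19] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

[20] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

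[21] M. Bauer, D. Bernard, and T. Jin, *Equilibrium Fluctuations in Maximally Noisy Extended Quantum Systems*, arXiv:1811.09427.

[22] J. Bertoin, P. Biane, and M. Yor, *Poissonian exponential functionals, q-series, q-integrals, and the moment problem for log-normal distributions*, Progr. Probab. **58**, 45 (2004).
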